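\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Massive and light rigid loops]{Massive and light rigid loops of arbitrary cross-section in a 3D perfect fluid}
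\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider thin rigid loops with circulation in a 3D incompressible Euler flow. Glass, Meyer and Sueur identified the zero-radius limit of one massive loop with circular cross-section. We extend their theorem to any number of loops with arbitrary cross-sections, with an error of the order of the thickness, which is optimal. We show that the vorticity cannot reach a limit loop with nonzero circulation while it stays bounded, and that the initial separation between the two cannot be dropped. We then treat one loop whose inertia vanishes, including the case of a fixed density, where only an example of divergence was known. Such a loop slides rapidly along the axis of its impulse, and the fluid sees its average against an invariant measure of this fast motion. For a round ring whose path avoids the vorticity, and outside critical energies, there are two outcomes. Either the ring is ejected and the fluid converges to the free Euler flow, or it is trapped and becomes an explicit cylindrical vortex sheet.
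\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the \textbf{zero-radius limit of rigid loops in a 3D perfect incompressible fluid}. The fluid obeys the Euler equations, the loops are driven by the pressure, and the circulation around each loop stays fixed as the thickness $\eps$ tends to zero.

In the plane, the corresponding limit is known for a massive body \cite{GLS1}, for a light body \cite{GLS2}, and for several bodies of both kinds \cite{GS}. In space, the forces between thin rings in an irrotational flow were studied by Kirchhoff \cite{Ki}, see also \cite[Chapter VI]{Lamb}. The limit with vorticity was established by Glass, Meyer and Sueur \cite{GMS}. Their main result, \cite[Theorem 3.7]{GMS}, concerns one tube with circular cross-section and inertia independent of $\eps$, with vorticity supported away from it. It gives convergence, without a rate, to a rigid curve driven by a Kutta--Joukowski force. The rate $\eps|\log\eps|^{3/2}$ is announced for irrotational flows, and the case of several bodies is left as a question \cite[Remarks 3.4 and 3.5]{GMS}. For a ring of fixed density, \cite[Theorem 3.9]{GMS} gives axisymmetric data for which the velocity exceeds $\eps^{-1/10}$, but no limit is identified.

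\smallskip
Our first results concern \textbf{massive loops}. Theorem \ref{massive} allows any number of them, and only asks that each body lie between two tubes of radii comparable to $\eps$. The error is $O(\eps)$, and this is optimal in that class. The convergence holds on the lifespan of the limit system, and Theorem \ref{nocoll} shows that, for nonzero circulations, this lifespan ends only if the vorticity becomes unbounded or two loops meet. One would also like to remove the hypothesis on the support of the initial vorticity. Proposition \ref{touch} shows that the resulting statement is false.

\smallskip
We then turn to a \textbf{light loop}, whose inertia is of order $\delta^2$ with $\eps\lesssim\delta\ll1$. The Kutta--Joukowski force now confines the loop to a two-dimensional family of positions, obtained by sliding along a line and spinning about it. On this family the loop moves with speed $O(1/\delta)$, in a potential created by the vorticity. Theorem \ref{light} gives a uniform lifespan and describes all limit points, with no symmetry assumption. The limit is then identified when the loop is ejected (Theorem \ref{eject}), when it starts at the bottom of a potential well, and when a round ring oscillates in a well (Theorem \ref{trap}). For a round ring this covers all non-critical energies (Corollary \ref{round}). In the ejection regime the speed of a ring of fixed density is of exact order $1/\eps$.

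\smallskip
The proofs use the \textbf{impulse} of each body, in the classical manner of \cite[Chapter VI]{Lamb}, together with a force formula of Lagally's type \cite{Lag}. This removes all boundary traces of the velocity, so that Kelvin's minimum energy principle is the only elliptic tool needed. A variational principle is used for non-circular cross-sections in the Stokes setting in \cite{HPS}. The proof of Theorem \ref{nocoll} adapts to curved filaments the local energy argument for point vortices of \cite{MP,LM}. The light regime is a guiding-centre problem in the spirit of \cite{BG}, and the description of a singular limit by invariant measures follows an idea of \cite{AV}.

\smallskip
Some cases remain open. The light regime is treated for one loop, with nonzero circulation and area vector, whose accessible positions avoid the vorticity. If a loop that is not round oscillates with finite amplitude, we describe the limit points but do not prove that there is only one. We do not treat vorticities that vanish on the curve without vanishing near it.

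\section{Rigid loops immersed in a perfect fluid}

\subsection{Rigid motions}
We write $q=(h,Q)\in SE(3)$ for the map $x\mapsto h+Qx$, and $q_*$, $q^*$ for the push-forward and pull-back of vector fields and vector distributions. Let $\fg$ be the space of rigid fields $\zeta(x)=\ell+\Omega\wedge x$. Each is the curl of
$A_\zeta=\frac12\ell\wedge x-\frac12|x|^2\Omega$.
An element $m=(P,L)$ of $\fg^*$ acts by $\pair m\zeta=P\cdot\ell+L\cdot\Omega$. We set $\pair{q\cdot m}\zeta=\pair m{q^*\zeta}$, that is, $q\cdot m=(QP,QL+h\wedge QP)$.

A motion $q(t)$ has body velocity $p=(\ell,\Omega)$ if $h'=Q\ell$ and $Q'x=Q(\Omega\wedge x)$. We abbreviate this as $q'=qp$. Then
\begin{equation}\label{coad}
(q\cdot m)'=q\cdot\big(m'-B(m)p\big),\qquad B(m)p:=(P\wedge\Omega,\ P\wedge\ell+L\wedge\Omega),
\end{equation}
and $B(m)$ is skew-symmetric.

For a smooth, closed, embedded, oriented curve $\cC$ with unit tangent $\tau$, let $\kappa_\cC$ be the measure $\tau\,ds$ on $\cC$. Its area and volume vectors are $\mathcal A=\frac12\oint x\wedge dx$ and $\mathcal V=-\frac12\oint|x|^2dx$, so that $\pair{\kappa_\cC}{A_\zeta}=\mathcal A\cdot\ell+\mathcal V\cdot\Omega$. Finally $G=1/(4\pi|x|)$ and $K[\omega]=\curl(G*\omega)$.

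\subsection{The equations}
Let $\cC_1,\dots,\cC_N$ be disjoint curves as above, and fix $\theta\in(0,1]$. The body $\cS_i^\eps$ is a compact connected set with smooth boundary and connected complement, such that
\begin{equation}\label{shape}
\cC_i+\overline B_{\theta\eps}\subset\cS^\eps_i\subset\cC_i+\overline B_\eps .
\end{equation}
No regularity is required uniformly in $\eps$. Its inertia is a symmetric positive definite map $\cM^\eps_{g,i}:\fg\to\fg^*$. If the origin is its centre of mass, this is $\mathrm{diag}(m\Id,\mathcal J_0)$.

At time $t$ the body occupies $\cS_i(t)=q_i(t)\cS_i^\eps$, with $q_i(0)=\Id$ and $q_i'=q_ip_i$. Its velocity field is $u_i=q_{i*}p_i$. We put $\cC_i(t)=q_i(t)\cC_i$ and $\kappa_i=\kappa_{\cC_i(t)}$. The fluid fills the complement $\cF(t)$ of the bodies, and $n$ is the normal pointing out of $\cF(t)$. With $\omega=\curl u$, the system is
\begin{gather}
\de_tu+u\cdot\nabla u+\nabla\mathcal P=0,\quad \dv u=0\ \text{ in }\cF(t),\qquad u\cdot n=u_i\cdot n\ \text{ on }\de\cS_i(t),\label{euler}\\
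\frac d{dt}\pair{q_i\cdot\cM^\eps_{g,i}p_i}\zeta=\int_{\de\cS_i(t)}\mathcal P\,\zeta\cdot n\qquad\text{for all }\zeta\in\fg,\label{newton}\\
u-K\Big[\omega+\sum_j\mu_j\kappa_j\Big]\ \text{ is a gradient in }\cF(t).\label{circ}
\end{gather}
For solid tori with cores $\cC_j$, \eqref{circ} says that the circulations are the $\mu_j$. It only has to be imposed at $t=0$, as we check in Section \ref{sec-ode}.

Except in Proposition \ref{touch}, the data are as in \cite{GMS}. The $\mu_i$, the $p_i(0)$ and $\omega_0$ do not depend on $\eps$. The field $\omega_0\in C^{\lambda,\alpha}(\R^3)$, with $\lambda\ge0$ an integer and $0<\alpha<1$, is divergence-free and has compact support disjoint from the curves. Solutions are classical: the $q_i$ are $C^2$, the bodies are disjoint, $u$ is in $L^2\cap C^{1,\alpha}$ locally uniformly in time, and $\omega$ has compact support in $\cF(t)$. The total kinetic energy is conserved \cite[Section 2.3]{GMS}.

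\section{The zero-radius limit}

\subsection{Massive loops}
Let $\cM^\eps_{g,i}=\cM_{g,i}$ be independent of $\eps$. The limit system is
\begin{equation}\label{limit}
\begin{gathered}
\de_t\omega=\curl(u\wedge\omega),\qquad u=K\Big[\omega+\sum_j\mu_j\kappa_j\Big],\qquad q_i'=q_ip_i,\\
\frac d{dt}\pair{q_i\cdot\cM_{g,i}p_i}\zeta=\mu_i\oint_{\cC_i(t)}\big((v_i-u_i)\wedge\tau\big)\cdot\zeta\,ds,\qquad v_i=K\Big[\omega+\sum_{j\ne i}\mu_j\kappa_j\Big].
\end{gathered}
\end{equation}
It is considered as long as the curves and $\supp\omega$ are disjoint. For $N=1$ it is the system of \cite{GMS} written in the laboratory frame, their matrix $B^*$ being $B(\mathcal A,\mathcal V)$. (The lower left block is printed there with the opposite sign; skew-symmetry requires the sign in \eqref{coad}.)

\begin{thm}\label{massive}
System \eqref{limit} has a unique maximal solution $(q^*,p^*,\omega^*)$, defined on some $[0,T^*)$. Let $T<T^*$. For small $\eps$, \eqref{euler}--\eqref{circ} has a unique solution on $[0,T]$, and on this interval
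\[
|q^\eps-q^*|+|p^\eps-p^*|\le C\eps,\qquad \|\omega^\eps-\omega^*\|_{L^\infty}\le C\eps^{\min(1,\lambda+\alpha)}.
\]
Moreover $p^\eps\to p^*$ in $W^{\lambda,\infty}(0,T)$ and $\omega^\eps\to\omega^*$ in $L^\infty(0,T;C^{\lambda,\alpha})$, both weakly-$*$. The order $\eps$ in the first estimate cannot be improved under \eqref{shape}.
\end{thm}

\begin{thm}\label{nocoll}
Suppose that all $\mu_i\ne0$ and that $T^*<\infty$. Then either $\omega^*$ is unbounded on $[0,T^*)\times\R^3$, or $\inf_{t<T^*}\dist(\cC_i(t),\cC_j(t))=0$ for some $i\ne j$.
\end{thm}

\begin{prop}\label{touch}
Let $N=1$, $\mu\neq0$ and $\cS^\eps=\cC+\overline B_\eps$. Let $\omega_0\in C_c^\infty(\R^3)$ be divergence-free, with $\omega_0\wedge\tau\ne0$ at some point of $\cC$, and define the initial velocity by \eqref{circ}. There is no $T>0$ and no sequence $\eps\to0$ for which classical solutions exist on $[0,T]$ with vorticities uniformly bounded and supported in a fixed ball.
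\end{prop}

\subsection{A light loop}
Now $N=1$ and we drop the index. Let $\cM^\eps=\cM_g^\eps+\cM_a^\eps$, where $\cM_a^\eps$ is the added inertia. In this subsection we assume that
\begin{equation}\label{L}
\mu\mathcal A\ne0,\qquad \delta=\delta(\eps)\to0,\qquad \eps\le C\delta,\qquad \delta^{-2}\cM^\eps\to\cM>0 .
\end{equation}
We shall see that $\cM_a^\eps=O(\eps^2)$. Hence \eqref{L} covers $\cM_g^\eps=\delta^2\cM_g$ whenever $\eps\ll\delta\ll1$. After extraction of a subsequence it also covers the fixed density case $\delta=\eps$.

If $P\ne0$, the \emph{axis} of $m=(P,L)$ is the line $D(m)=\{x: L-x\wedge P\in\R P\}$, oriented by $P$. We have $D(q\cdot m)=qD(m)$, and $m$ is determined by its axis and the two invariants
\[
\Gamma_1(m)=|P|,\qquad\Gamma_2(m)=P\cdot L/|P| .
\]
The differentials $d\Gamma_1(m),d\Gamma_2(m)\in\fg$ are the unit translation along $D(m)$ and the unit rotation about it. They span $\ker B(m)$.

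Let $a=\mu(\mathcal A,\mathcal V)$. We choose coordinates in which $D(a)$ is the oriented $e_3$-axis, and put $\fh=\ker B(a)$. For a vorticity $\omega$, define $I(\omega)\in\fg^*$ by $\pair{I(\omega)}\zeta=\int\omega\cdot A_\zeta$, and set
\begin{align*}
\Pi[\omega]&=a+I(\omega_0)-I(\omega),\qquad\qquad \Sigma[\omega]=\{q:\ qD(a)=D(\Pi[\omega])\},\\
V(q,\omega)&=\mu\oint_{q\cC}(G*\omega)\cdot dx,\\
E[\omega]&=V(\Id,\omega_0)+\tfrac12\|K[\omega_0]\|_{L^2}^2-\tfrac12\|K[\omega]\|_{L^2}^2 .
\end{align*}
The set $\Sigma[\omega]$ is a cylinder, with coordinates $(z,\varphi)\in\R\times\mathbb T$ for sliding and spinning. A motion on it has body velocity $\xi=\dot z\,e_3+\dot\varphi\,e_3\wedge x\in\fh$. Let $\cM_\fh$ be the restriction of the quadratic form $\cM$ to $\fh$. The \emph{fast system} associated with a frozen $\omega$ is
\begin{equation}\label{fast}
\cM_\fh(\ddot z,\ddot\varphi)=-\nabla_{z,\varphi}V(q,\omega).
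\end{equation}

\begin{thm}\label{light}
Suppose that for some $\beta>0$ the loop $q\cC$ avoids $\supp\omega_0$ for every $q$ in the connected component of $\Id$ in $\{q\in\Sigma[\omega_0]:V(q,\omega_0)\le V(\Id,\omega_0)+\beta\}$. Then there is $T>0$ such that, for small $\eps$, the solution exists on $[0,T]$ and $|p^\eps|\le C/\delta$. Every sequence $\eps\to0$ has a subsequence along which $\omega^\eps\to\omega$ uniformly and
\[
\int_0^T\Phi(t,q^\eps,\delta p^\eps)\,dt\to\int_0^T\!\!\int\Phi(t,q,\xi)\,d\nu_t\,dt\qquad\text{for all }\Phi\in C_c ,
\]
where the $\nu_t$ are measures of mass at most one with the following properties.
\begin{enumerate}
\item For a.e.\ $t$, $\nu_t$ is invariant under the fast system of $\omega(t)$, and it is carried by the set of $(q,\xi)\in\Sigma[\omega(t)]\times\fh$ such that $\frac12\pair{\cM\xi}\xi+V(q,\omega(t))=E[\omega(t)]$.
\item The vorticity solves
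\begin{equation}\label{avg}
\de_t\omega=\curl(u\wedge\omega),\qquad u=K\Big[\omega+\mu\int\kappa_{q\cC}\,d\nu_t\Big].
\end{equation}
\end{enumerate}
\end{thm}

In the next two results the limit is identified and no further extraction is needed.

\begin{thm}[Ejection]\label{eject}
Consider the solution of the fast system of $\omega_0$ that starts at rest from $\Id$. Suppose that its loop never meets $\supp\omega_0$ and that $\dot z\to c\ne0$ in large time. Let $\omega^E$ be the solution of the Euler equations in $\R^3$ with datum $\omega_0$, and let $T$ be less than its lifespan. For small $\eps$ the solution exists on $[0,T]$, and uniformly on this interval
\[
\|\omega^\eps-\omega^E\|_{L^\infty}\le C\delta^{\min(1,\lambda+\alpha)},\qquad\delta h^\eps(t)\to ct\,e_3 .
\]
\end{thm}

We call the body a \emph{round ring} if $\cC$ is a circle centred at the origin, $\cS^\eps$ is a solid of revolution about its axis, and $\cM_g^\eps=\mathrm{diag}(m,m,m,j,j,j')$ with entries depending on $\eps$. The vorticity need not have any symmetry. Then $q\cC$ and $V$ depend only on $z$. A \emph{regular well} of $\omega$ is an interval $[z_-,z_+]$ whose loops avoid $\supp\omega$, with $V<E[\omega]$ in its interior, and with $V=E[\omega]$ and $\de_zV\ne0$ at both ends.

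\begin{thm}[Trapping]\label{trap}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\Id$ is a nondegenerate local minimum of $V(\cdot,\omega_0)$ on $\Sigma[\omega_0]$. Let $q[\omega]\in\Sigma[\omega]$ be the continuation of this minimum, and $\nu[\omega]$ the Dirac mass at $q[\omega]$.
\item[(b)] The body is a round ring and $z=0$ is an end of a regular well of $\omega_0$. Let $\nu[\omega]$ be the probability measure proportional to $(E[\omega]-V)^{-1/2}dz$ on the continuation of this well.
\end{enumerate}
Then \eqref{avg} with $\nu_t=\nu[\omega(t)]$ has a unique maximal solution along which the minimum stays nondegenerate (or the well stays regular) and the loops involved avoid $\supp\omega$. On every compact subinterval of its lifespan, the solution of \eqref{euler}--\eqref{circ} exists for small $\eps$ and $\omega^\eps\to\omega$ uniformly. In case (a), $q^\eps\to q[\omega]$ uniformly, and the limit solves \eqref{limit} with $\cM_g=0$.
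\end{thm}

Case (a) is the analogue in space of the vortex-wave system. In case (b) the ring is seen by the fluid as a cylindrical vortex sheet.

\begin{cor}\label{round}
Consider a round ring whose translates along its axis avoid $\supp\omega_0$, and let $V_0(z)$ be the initial potential. If $V_0(0)$ is neither zero nor a critical value of $V_0$, then either Theorem \ref{eject} applies, with $c^2=2V_0(0)/\cM_{33}$, or Theorem \ref{trap}(b) applies.
\end{cor}

\begin{proof}
The fast motion starts downhill from $z=0$, and $V_0\to0$ at infinity. If $V_0$ returns to the value $V_0(0)$ on that side, we get a regular well. Otherwise $V_0(0)>0$, the ring escapes, and $c$ is given by conservation of energy.
\end{proof}

Since $V_0$ is analytic, the corollary excludes only countably many initial positions on the axis, unless $V_0\equiv0$. The limit vorticity does not depend on $\cM$ in either case, so for a round ring of fixed density the whole family $\omega^\eps$ converges. An axisymmetric azimuthal vorticity lying below the ring and turning in the sense of $\mu\kappa_\cC$ leads to ejection, because the mutual inductance of two coaxial circles is positive and decreases with their distance.

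\subsection{Organization of the rest of the paper}
Section \ref{sec-asy} estimates the fields attached to one body. Section \ref{sec-ode} turns the system into an ODE in a Banach space. Theorem \ref{massive} is proved in Section \ref{sec-mass}, and Theorem \ref{nocoll} and Proposition \ref{touch} in Section \ref{sec-near}. Sections \ref{sec-light} and \ref{sec-ident} treat the light loop.

\section{Asymptotics of the fields attached to one body}\label{sec-asy}

Consider one body $\cS=\cS^\eps$ in its reference position, with complement $\cF$. Let $r=\dist(x,\cC)$ and fix a small tubular neighbourhood $\cU=\{r<r_0\}$. For $x\in\cU$ let $\bar x$ be the nearest point of $\cC$. We put $|A|_1=\|\nabla A\|_{L^\infty(\cU)}$. For a distribution $\sigma$ supported in $\cS$, $\|\sigma\|_*$ is the supremum of $\pair\sigma A$ over smooth $A$ with $|A|_1\le1$. Note that $\|\kappa_\cC\|_*\le C$. Throughout, $\eta_\rho$ is a radial mollifier supported in $B_\rho$, so that it leaves harmonic functions unchanged.

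If $w=\curl A$ is smooth in $\cU$, let $\phi[w]$ be the finite energy harmonic function in $\cF$ with $\de_n\phi[w]=w\cdot n$. Let $H$ be the divergence-free field in $\cF$ that is tangent to $\de\cS$ and differs from $K[\kappa_\cC]$ by a gradient in $L^2$. We define the \emph{bound vorticities}
\[
\sigma[w]=\curl\big(w\mathbf 1_\cS+\nabla\phi[w]\mathbf 1_\cF\big),\qquad \sigma_H=\curl(H\mathbf 1_\cF).
\]
They are supported in $\cS$. The two fields under the curl are divergence-free in $\R^3$ and in $L^2$, so they equal $K[\sigma[w]]$ and $K[\sigma_H]$. For $\tilde w=\curl\tilde A$, an integration by parts gives
\begin{equation}\label{sym}
\pair{\sigma[w]}{\tilde A}=\int_\cS w\cdot\tilde w+\int_\cF\nabla\phi[w]\cdot\nabla\phi[\tilde w].
\end{equation}
The added inertia and the impulse of the circulation are
\[
\pair{\cM_a^\eps p}\zeta=\int_\cF\nabla\phi[p]\cdot\nabla\phi[\zeta],\qquad \pair{a^\eps}\zeta=\mu\pair{\sigma_H}{A_\zeta}.
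\]

\begin{prop}\label{bound}
Under \eqref{shape}, for small $\eps$,
\[
\|\nabla\phi[\curl A]\|_{L^2}\le C\eps|A|_1,\qquad\|\sigma[\curl A]\|_*\le C\eps^2|A|_1,\qquad\|\sigma_H-\kappa_\cC\|_*\le C\eps .
\]
In particular $\cM_a^\eps=O(\eps^2)$ and $a^\eps=\mu(\mathcal A,\mathcal V)+O(\eps)$.
\end{prop}

\begin{proof}
Let $A^\flat$ be the sum of the gradient of $A(\bar x)\cdot(x-\bar x)$ and of the pull-back of the form $A\cdot dx$ by $x\mapsto\bar x$. This pull-back is closed because $\cC$ has dimension one. Thus $\curl A^\flat=0$ in $\cU$. With $(\nabla A)_{jk}=\de_kA_j$,
\[
A^\flat(x)=A(\bar x)+(D\bar x)^T\nabla A(\bar x)^T(x-\bar x),\qquad\text{so that}\quad|A-A^\flat|\le Cr|A|_1 .
\]
Let $\chi_\eps$ be a cutoff equal to $1$ for $r\le3\eps/2$ and to $0$ for $r\ge2\eps$, with $|\nabla\chi_\eps|\le C/\eps$. The field
\[
Z[A]=\curl\big(\chi_\eps(A-A^\flat)\big)
\]
equals $\curl A$ near $\cS$, is supported in $\{r\le2\eps\}$, and is bounded by $C|A|_1$. Hence $\|Z[A]\|_{L^2}\le C\eps|A|_1$. Since $\nabla\phi[\curl A]$ is the orthogonal projection of $Z[A]$ on gradients in $L^2(\cF)$, the first estimate follows. The second follows from it and \eqref{sym}.

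Next let $A^\sharp=\eta_{\theta\eps}*G*\kappa_\cC$. By \eqref{shape} it equals $G*\kappa_\cC$ in $\cF$, and
\[
|\nabla A^\sharp(x)|\le C\oint(\theta\eps+|x-y|)^{-2}ds(y)\le C/\eps .
\]
As $H=\curl A^\sharp-\nabla\phi[\curl A^\sharp]$, the first estimate gives $\|H\|_{L^2(\cF\cap\{r\le2\eps\})}\le C$.

Let $A$ be smooth with compact support. The field $W=\curl A-Z[A]$ is divergence-free, compactly supported, and zero near $\cS$. It is therefore orthogonal to gradients, and
\[
\int_\cF H\cdot W=\int K[\kappa_\cC]\cdot W=\pair{\kappa_\cC}{A-\chi_\eps(A-A^\flat)}=\pair{\kappa_\cC}A .
\]
Thus $\pair{\sigma_H-\kappa_\cC}A=\int_\cF H\cdot Z[A]$, which is at most $C\eps|A|_1$.
\end{proof}

\section{Reformulation as an ODE}\label{sec-ode}

\subsection{The equations for the impulses}
A configuration is \emph{$d$-separated} if the curves $\cC_i(t)$ and $\supp\omega$ are at mutual distances greater than $d$, and $\supp\omega\subset B_{1/d}$. We take $r_0\le d/4$. A hat denotes the pull-back to the frame of the body concerned, as in $\hat v_i=q_i^*v_i$. Let $\sigma_{H,i}$ and $\sigma_i[\cdot]$ be the objects of Section \ref{sec-asy} for the $i$-th body, and $\cM_i^\eps=\cM^\eps_{g,i}+\cM^\eps_{a,i}$. Consider the relations
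\begin{gather}
\hat\sigma_i=\mu_i\sigma_{H,i}+\sigma_i[p_i-\hat v_i],\qquad v_i=K\Big[\omega+\sum_{j\ne i}\sigma_j\Big],\label{refl}\\
\Pi_i=q_i\cdot\big(\cM_i^\eps p_i+a_i^\eps+c_i\big),\qquad\pair{c_i}\zeta=-\pair{\sigma_i[\hat v_i]}{A_\zeta}.\label{imp}
\end{gather}
By Proposition \ref{bound}, the coupling between the $\hat\sigma_i$ in \eqref{refl} has norm $O(\eps^2)$. For small $\eps$, \eqref{refl} therefore determines them from $(q,p,\omega)$.

\begin{prop}\label{reduce}
For $\eps$ small in terms of $d$, a $d$-separated motion solves \eqref{euler}--\eqref{circ} if and only if $u=K[\omega+\sum_j\sigma_j]$ and
\begin{equation}\label{red}
\de_t\omega=\curl(u\wedge\omega),\qquad \pair{\Pi_i'}\zeta=\pair{\sigma_i}{\zeta\wedge v_i}\quad\text{for all }\zeta\in\fg .
\end{equation}
In that case $\sum_i\Pi_i+I(\omega)$ is constant.
\end{prop}

\begin{proof}
\emph{The velocity.} The field $K[\omega+\sum\sigma_j]$ is divergence-free in $\R^3$, equals $u_i$ in $\cS_i(t)$, and satisfies \eqref{circ}. By uniqueness for the Neumann problem, it is the only divergence-free $L^2$ field in $\cF(t)$ that satisfies \eqref{circ} and the boundary conditions.

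\emph{The fluid equation.} Let $\tilde u=K[\omega+\sum\mu_j\kappa_j]$. We have $\de_t\kappa_j=\curl(u_j\wedge\kappa_j)$. So if the vorticity equation holds, $\de_t\tilde u-u\wedge\omega$ is a gradient in $\cF(t)$. The Euler equation says that $\de_tu-u\wedge\omega$ is a gradient. It is thus equivalent to the vorticity equation together with the conservation of the periods of the curl-free field $u-\tilde u$. This proves that \eqref{circ} propagates, and that under \eqref{circ} the Euler and vorticity equations are equivalent.

\emph{Newton's laws.} On a short time interval, choose a fixed cutoff $\chi\in C_c^\infty$ equal to $1$ near $\cS_i(t)$ and to $0$ near the other bodies and $\supp\omega$. Put $W=\curl(\chi A_\zeta)$. By \eqref{sym},
\[
\pair{q_i\cdot\cM^\eps_{g,i}p_i}\zeta+\int_{\cF(t)}u\cdot W=\pair{q_i\cdot\cM^\eps_{g,i}p_i}\zeta+\pair{\sigma_i}{A_\zeta}-\int_{\cS_i(t)}u_i\cdot\zeta=\pair{\Pi_i}\zeta .
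\]
The Euler equation gives
\[
\frac d{dt}\int_{\cF(t)}u\cdot W=-\int_{\de\cS_i(t)}\mathcal P\,\zeta\cdot n+\int_{\cF(t)}u\otimes u:\nabla W .
\]
So \eqref{newton} is equivalent to $\pair{\Pi_i'}\zeta=\int u\otimes u:\nabla W$.

The last integrand vanishes near $\cS_i(t)$, where $\nabla W$ is skew. For small $\rho$ we may therefore replace $u$ by $U=v_i+K[\eta_\rho*\sigma_i]$ and integrate over $\R^3$. This gives
\[
\int(U\wedge\curl U)\cdot W=\int\big(U\wedge(\eta_\rho*\sigma_i)\big)\cdot\zeta .
\]
The same integration by parts with $\zeta$ in place of $W$ shows that
\begin{equation}\label{self}
\int(K[\varpi]\wedge\varpi)\cdot\zeta=0\qquad\text{for every divergence-free }\varpi\in C_c^\alpha ,
\end{equation}
since $K[\varpi]=O(|x|^{-3})$. Only the part $v_i$ of $U$ contributes, and letting $\rho\to0$ gives \eqref{red}.

Finally $\pair{I(\omega)'}\zeta=\int(u\wedge\omega)\cdot\zeta$. The conservation law follows from the polarized form of \eqref{self}.
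\end{proof}

Differentiating $q_i\cdot\mu_i(\mathcal A_i,\mathcal V_i)$ shows that the limit system \eqref{limit} is exactly \eqref{red} with
\begin{equation}\label{zero}
\sigma_i=\mu_i\kappa_i,\qquad\Pi_i=q_i\cdot\big(\cM_{g,i}p_i+\mu_i(\mathcal A_i,\mathcal V_i)\big).
\end{equation}

\subsection{Lagrangian form}
Let $\BB$ be the Banach space of maps $X:\R^3\to\R^3$ with norm $\|X\|=|X(0)|+\|\nabla X\|_{C^\alpha}$. Let $O_M=\{\|X\|<M,\ \inf\det\nabla X>1/2\}$. For $X\in O_M$ define $\omega=X_*\omega_0$ by
\[
\pair\omega A=\int A(X(x))\cdot\nabla X(x)\omega_0(x)\,dx,
\]
and put $\cK(X)=K[X_*\omega_0]\circ X$. We use the following facts from \cite[Section 4.1, Propositions 4.1 and 4.2]{MB}: $O_M$ is open, its elements are bi-Lipschitz bijections, and $\cK:O_M\to\BB$ is bounded and locally Lipschitz.

Let $\chi_d\in C_c^\infty$ equal $1$ on $B_{1/d}$, and set
\[
b[\sigma]=\curl\big(\chi_d\,\eta_{d/4}*G*\sigma\big).
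\]
This field is smooth, divergence-free and supported in a fixed ball. For $d$-separated configurations, $b[\sigma_j]=K[\sigma_j]$ near $\supp\omega$. By Cauchy's formula, \eqref{red} is therefore equivalent to
\begin{equation}\label{ode}
X'=\cK(X)+b\Big[\sum_j\sigma_j\Big]\circ X,\qquad q_i'=q_ip_i,\qquad\pair{\Pi_i'}\zeta=\pair{\sigma_i}{\zeta\wedge v_i},
\end{equation}
with $X(0)=\Id$. Here $\det\nabla X=1$ is preserved.

It remains to express $(p,\hat\sigma)$ in terms of $(X,q,\Pi)$ by solving \eqref{refl}--\eqref{imp}. For $N=1$ this is explicit. For massive loops it is done by a Neumann series, because the $(\cM^\eps_i)^{-1}$ are bounded and all the couplings are $O(\eps^2)$. The coefficients involve $G$ only at distances at least $d/2$ from its singularity, so they are smooth functions of $(X,q)$. Hence \eqref{ode} is a locally Lipschitz ODE on the open set of $d$-separated states. The same holds with \eqref{zero}. This gives local existence and uniqueness for both systems.

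\section{The massive case: Proof of Theorem \ref{massive}}\label{sec-mass}

The maximal solution of \eqref{limit} is given by Section \ref{sec-ode}. Fix $T<T^*$ and $d$ such that it is $2d$-separated on $[0,T]$. Its trajectory $(X^*,q^*,\Pi^*)([0,T])$ is compact. So the limit vector field is Lipschitz on a neighbourhood of this trajectory, which we take bounded and $d$-separated.

On this neighbourhood, Proposition \ref{bound} shows that the solution of \eqref{refl}--\eqref{imp} satisfies $\|\hat\sigma_i-\mu_i\kappa_{\cC_i}\|_*\le C\eps$, and that $p_i$ differs by $O(\eps)$ from the value given by \eqref{zero}. Thus the two vector fields \eqref{ode} differ by $O(\eps)$. So do the initial values of $\Pi$. By Gronwall's lemma the $\eps$-solution stays in the neighbourhood up to time $T$, and
\[
\|X^\eps-X^*\|+|q^\eps-q^*|+|\Pi^\eps-\Pi^*|+|p^\eps-p^*|\le C\eps .
\]

The vorticity $\omega^\eps$ is carried by $K[\omega^\eps]+b[\sum\sigma_j]$. This field is uniformly Lipschitz, and its second part is bounded in every $C^k$. The standard propagation of H\"older regularity \cite[Chapter 4]{Ch} then bounds $\omega^\eps$ and $\omega^*$ in $C^{\lambda,\alpha}$. Together with $\omega\circ X=\nabla X\omega_0$, this gives the estimate on $\omega^\eps-\omega^*$.

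The pair $(p,\hat\sigma)$ is a smooth function of $q$, $\Pi$ and the harmonic field $G*\omega$ near the loops, with bounds uniform in $\eps$. Differentiating \eqref{red} in time, we bound $\de_t^k\omega^\eps$ in $C^{\lambda-k,\alpha}$ and $(p^\eps)^{(k)}$ by induction on $k\le\lambda$. The weak-$*$ convergences follow.

\emph{Optimality.} Take $N=1$, $\mu=1$, $\omega_0=0$, $\cM_g=\Id$, $p(0)=(0,e_1)$, and let $\cC$ be the positively oriented unit circle in $\{x_3=0\}$. The two families $\cS_\pm^\eps=(1\pm\eps/8)(\cC+\overline B_{\eps/2})$ satisfy \eqref{shape} with $\theta=1/4$. By scaling, the first components $P_\pm$ of their $a^\eps$ satisfy $P_+-P_-=\frac\pi2\eps e_3+O(\eps^2)$. Conservation of $\Pi$ gives $h_\pm'=(\Id-Q_\pm)P_\pm+O(\eps^2)$, hence
\[
h_+'-h_-'+(Q_+-Q_-)P_-=\tfrac\pi2\eps(\Id-Q^*)e_3+O(\eps^2).
\]
For small $t>0$ we have $Q^*(t)e_3\ne e_3$. So for each small $\eps$, one of the two solutions is at distance at least $c\eps$ from $(q^*,p^*)$. \qed

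\section{Vorticity near a loop: Proofs of Theorem \ref{nocoll} and Proposition \ref{touch}}\label{sec-near}

\subsection{Proof of Theorem \ref{nocoll}}
Suppose that $T^*<\infty$, that $\omega$ is bounded, and that the loops stay apart. The volume of $\supp\omega$ is constant, so $G*\omega$ and its gradient are bounded, and the gradient is log-Lipschitz. The $v_i$ are then bounded on $\cC_i(t)$. The energy balance of each loop shows that $p_i$, and then $p_i'$, is bounded. The velocity is bounded away from the loops, so $\supp\omega$ stays in a fixed ball.

We work in the frame of one loop $\cC$, and may assume $\mu>0$. Let $d(t)=\dist(\supp\omega,\cC)$. We only consider times where $d$ is small. The vorticity solves $\de_t\omega=\curl(U\wedge\omega)$, where $U=\curl A$ is the relative velocity and $A=\mu A^s+A^r$. Here $A^s=G*\kappa_\cC$, while $A^r$ is the sum of $G*\omega$, $-A_p$ and the potentials of the other loops. In $\cU$ we have
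\begin{equation}\label{near}
|U|\le C/r,\qquad|U\cdot\tau(\bar x)|\le C|\log r|,\qquad A^s=\tfrac1{2\pi}|\log r|\,\tau(\bar x)+O(1).
\end{equation}
The second bound holds because $\tau(\bar x)\cdot((x-y)\wedge\tau(y))=O(|x-y|^2)$ for $y\in\cC$.

For $x\in\cU$ and $\rho\le r_0$ we have $\int_{B_\rho(x)}|U||\omega|\le C\min(\rho^2,\rho^3/d)$. Summing over dyadic $\rho$, and using that $\omega=0$ for $r<d$, we get
\begin{equation}\label{reg}
|\de_tA^r|\le C|\log d|\ \text{ in }\cU,\qquad|\de_t\nabla A^r|\le C/d\ \text{ and }\ |\nabla^2A^r|\le C|\log d|\ \text{ on }\cC .
\end{equation}

\emph{An approximate symmetry.} Let $Y$ be a smooth field equal to $(1-\tau'\cdot(x-\bar x))\tau$ in $\cU$, where $\tau$ and its arclength derivative $\tau'$ are evaluated at $\bar x$. On $\cC$ we have $Y=\tau$, and $\nabla Y$ is skew. Put
\[
\cE=(Y\cdot\nabla)A+(\nabla Y)^TA=\nabla(A\cdot Y)+U\wedge Y,
\]
so that $U\cdot\nabla(A\cdot Y)=U\cdot\cE$. Split $\cE=\mu\cE^s+\cE^r$ as we split $A$. An integration by parts along $\cC$ gives
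\[
\cE^s(x)=\oint\Big[(Y(x)-Y(y))\cdot\nabla G(x-y)+G(x-y)\big(\nabla Y(x)^T+\nabla Y(y)\big)\Big]\tau(y)\,ds(y).
\]
Since $\nabla Y(y)$ is skew, $(Y(x)-Y(y))\cdot(x-y)=O(|x-y|^3)$ and $\nabla Y(x)^T+\nabla Y(y)=O(|x-y|)$. So the bracket is bounded, and its gradient in $x$ is $O(|x-y|^{-1})$. Hence $|\cE^s|\le C$ and $|\nabla\cE^s|\le C|\log r|$.

\emph{An almost conserved quantity.} Define
\[
\tilde\cE=\mu\cE^s(x)+\cE^r(t,\bar x),\qquad\Psi=A\cdot Y-\tilde\cE\cdot(x-\bar x)=\frac\mu{2\pi}|\log r|+O(1).
\]
We have $|\tilde\cE|\le C$ and $|\cE-\tilde\cE|\le Cr|\log r|$. Moreover
\[
U\cdot\nabla\Psi=U\cdot(\cE-\tilde\cE)+\tilde\cE\cdot(D\bar x\,U)-(U\cdot\nabla\tilde\cE)\cdot(x-\bar x),
\]
and $|D\bar x\,U|\le C|U\cdot\tau(\bar x)|$. By \eqref{near} and \eqref{reg}, on $\supp\omega\cap\cU$,
\[
|(\de_t+U\cdot\nabla)\Psi|\le C\big(|\log d|+r/d\big).
\]
Let $\Lambda(t)$ be the maximum of $\Psi$ on this set. Then $\Lambda=\frac\mu{2\pi}|\log d|+O(1)$, and the maximum is attained only at points with $r\le Cd$. The set $\supp\omega$ is transported by $U$, so $\Lambda'\le C\Lambda$ for a.e.\ time at which $d$ is small. Thus $d$ is bounded below on $[0,T^*)$.

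This holds for each loop, so the solution is uniformly separated and the field $b$ in \eqref{ode} is bounded in every $C^k$. The Beale--Kato--Majda argument \cite[Section 4.2]{MB} now applies. With $\bar u=K[\omega]+b$, the inequalities
\[
\|\nabla\bar u\|_\infty\le C\log(e+\|\omega\|_{C^\alpha}),\qquad\|\omega\|_{C^\alpha}\le C\exp\Big(C\int_0^t\|\nabla\bar u\|_\infty\Big)
\]
bound $\omega$ in $C^\alpha$, and then $X$ in $\BB$. The solution of \eqref{ode} continues past $T^*$, a contradiction. \qed

\subsection{Proof of Proposition \ref{touch}}
Suppose that such solutions exist. In the body frame, $\de_tu+\omega\wedge(u-p)$ is a gradient. Initially $u=\mu H+K[\omega_0]+\nabla\phi[p-K[\omega_0]]$. For circular tubes, \cite[Proposition 4.8]{GMS} states that $\|H-K[\kappa_\cC]\|_{L^2(\cF)}\le C\eps|\log\eps|^{3/2}$.

By conservation of energy, $|p|+\|u\|_{L^2}\le C|\log\eps|^{1/2}$. The Leray projection of $u$ is $u-\nabla\phi[p]$, and for $t=O(\eps^2)$ its time derivative is bounded in $L^2$ by $\|\omega\wedge(u-p)\|_{L^2}\le C|\log\eps|^{1/2}$. With Proposition \ref{bound}, this gives $\|u(t)-u(0)\|_{L^2}\le C\eps|\log\eps|^{1/2}$ for such times.

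Take $x_0\in\cC$ with $\omega_0(x_0)\wedge\tau\ne0$. Use cylindrical coordinates $(r,\vartheta)$ about the tangent line at $x_0$. The bounds above give, locally uniformly in $s\ge0$,
\[
\eps(u-p)(\eps^2s,x_0+\eps y)\to U(y)=\frac{\mu e_\vartheta}{2\pi r}\qquad\text{in }L^2_{loc}(\{r>1\}).
\]
A weak-$*$ limit $\varpi$ of $\omega(\eps^2s,x_0+\eps y)$ is bounded on $[0,\infty)\times\{r>1\}$. It is divergence-free and solves $\de_s\varpi=\curl(U\wedge\varpi)$ with the constant datum $\omega_0(x_0)$. The flow of $U$ is smooth and preserves $\{r>1\}$, so $\varpi$ is given by Cauchy's formula. Along trajectories,
\[
\varpi_\vartheta(s)=\varpi_\vartheta(0)-\frac{\mu s}{\pi r^2}\,\varpi_r(0).
\]
Since $\varpi_r(0)\not\equiv0$, this is unbounded, a contradiction. \qed

\section{The light case: Proof of Theorem \ref{light}}\label{sec-light}

Fix $d$ and $M$. We call $[0,t_\eps]$ \emph{controlled} if $t_\eps\le M$ and if, on this interval, the solution is $d$-separated and $\|X^\eps\|<M$. Constants may depend on $d$ and $M$. We write $\psi=G*\omega$, $v=\curl\psi$ and $\xi=\delta p$, and we often omit $\eps$. Define $f(q,\omega)\in\fg^*$ by
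\[
\pair f\zeta=\mu\pair{\kappa_\cC}{\zeta\wedge\hat v}=-\frac d{ds}V(q\exp(s\zeta),\omega)\Big|_{s=0}.
\]
The fast system then reads $\dot q=q\xi$, $\pair{\cM\dot\xi}\zeta=\pair f\zeta$ for $\zeta\in\fh$, with $\xi\in\fh$. In this form it makes sense on all of $SE(3)\times\fh$.

\subsection{First estimates}

\begin{lem}\label{first}
On controlled intervals we have $|\xi|+\|X'\|+\|\hat\sigma\|_*\le C$, and
\begin{gather}
\tfrac12\pair{\cM^\eps p}p+V(q,\omega)=E[\omega]+O(\delta),\label{en}\\
q^{-1}\cdot\Pi=a+O(\delta),\qquad\Pi=\Pi[\omega]+O(\delta),\label{rail}\\
\|b[\sigma]-b[\mu\kappa_{q\cC}]\|_{C^4}\le C\eps,\qquad\|b[\sigma]\|_{C^4}\le C(1+|h|)^{-2}.\label{bb}
\end{gather}
\end{lem}

\begin{proof}
In the body frame, $u=\mu H+\nabla\phi[p]+(\hat v-\nabla\phi[\hat v])$ in $\cF$. The first and third terms are orthogonal to gradients. By \eqref{sym}, the total energy equals
\[
\tfrac12\pair{\cM^\eps p}p+\tfrac{\mu^2}2\|H\|_{L^2}^2+\mu\pair{\sigma_H}{\hat\psi}+\tfrac12\|v\|^2_{L^2(\R^3)}-\tfrac12\pair{\sigma[\hat v]}{\hat\psi}.
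\]
The second term is constant and $|\hat\psi|_1\le C$. So Proposition \ref{bound} gives \eqref{en}, and hence $|\xi|\le C$.

Since $\eps^2|p|\le C\eps$, \eqref{refl} gives $\|\hat\sigma-\mu\kappa_\cC\|_*\le C\eps$. This implies \eqref{bb}, as $\nabla G=O(|x|^{-2})$, and then the bound on $X'$. Finally \eqref{rail} follows from \eqref{imp} and the conservation of $\Pi+I(\omega)$.
\end{proof}

For fixed $\eps$, these bounds show that the solution of \eqref{ode} can be continued as long as it stays strictly controlled.

\subsection{The gyration energy stays small}
The component of $p$ transverse to $\fh$ oscillates with period of order $\delta^2$. The main point is that it gains no energy in times of order one.

\begin{prop}\label{gyr}
On controlled intervals there is a $C^1$ function $w^\eps$ with values in $\fh$ such that $\delta|(w^\eps)'|\le C(1+|h^\eps|)^{-2}$ and, uniformly in time,
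\[
\delta p^\eps-w^\eps\to0,\qquad\delta\pair{\cM(w^\eps)'}\zeta-\pair{f(q^\eps,\omega^\eps)}\zeta\to0\quad\text{for }\zeta\in\fh .
\]
\end{prop}

\begin{proof}
Until the last step, $a$, $\cM$, $\fh$ stand for $a^\eps$, $\delta^{-2}\cM^\eps$, $\ker B(a^\eps)$, which converge to the objects so named. We put $B=B(a)$.

\emph{Step 1: the equation.} Let $m=a+\delta\cM\xi$, so that $\Pi=q\cdot(m+c)$. By \eqref{coad},
\begin{equation}\label{meq}
m'=B(m)p+g,\qquad g=q^{-1}\cdot\Pi'+B(c)p-c'.
\end{equation}
Call a function $k$ of time \emph{tame} if $|k|+\delta|k'|\le C$. Near the loop, $\psi$ and $\de_t\psi=G*\curl(u\wedge\omega)$ are harmonic and bounded, and their space derivatives of each positive order are $O((1+|h|)^{-2})$. Moreover
\[
\de_t\hat\psi=q^*\de_t\psi+(p\cdot\nabla)\hat\psi-\Omega\wedge\hat\psi .
\]
So $\hat\psi$ is tame in every $C^l(\cU)$. Its time derivative is $\delta^{-1}$ times a linear function of $\xi$ with tame coefficients, up to $O(1)$. We insert this, together with \eqref{refl} and Proposition \ref{bound}, in the definitions of $f$, $c$ and $g$. Using $\eps\le C\delta$, we find that $f$ is tame and
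\begin{equation}\label{gform}
\delta f'=k_0\xi+O(\delta),\qquad g=f+\delta(k_1+k_2\xi)+O(\delta^2),\qquad|g|\le C(1+|h|)^{-2},
\end{equation}
with tame $k_0,k_1,k_2$. Indeed $\sigma_H-\kappa_\cC$ produces $k_1$, the terms $\sigma[p]$, $B(c)p$ and $c'$ produce $k_2$, and what remains is $O(\eps^2)$.

Split $\xi=x+y$, with $x\in\fh$ and $y$ in its $\cM$-orthogonal complement $\fh^\perp$. Then \eqref{meq} becomes
\begin{equation}\label{xi}
\delta^2\cM\xi'=By+\delta\big(B(\cM\xi)\xi+g\big).
\end{equation}
Pairing with $\fh$ shows that $x$ is tame. Let $B^\dagger:\fg^*\to\fh^\perp$ be the skew map that inverts $B$ on $\fh^\perp$ and vanishes on $\cM\fh$. It is bounded uniformly in $\eps$, and
\begin{equation}\label{y}
y=\delta^2B^\dagger\cM y'-\delta B^\dagger\big(B(\cM\xi)\xi+g\big).
\end{equation}
Write $F_1\equiv F_2$ if $\int_0^t(F_1-F_2)=O(\delta+\int_0^t|y|^2)$. By \eqref{y} and an integration by parts, $\pair ky\equiv0$ for every tame $k$. Consequently, in a polynomial in $\xi$ with tame coefficients, we may replace $\xi$ by $x$ modulo $\equiv$.

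\emph{Step 2: the parallel energy.} Let $\zeta_l=d\Gamma_l(a)$ for $l=1,2$. This is a basis of $\fh$, in which we take coordinates. Let $\Gamma_l'':\fg^*\to\fg$ be the Hessians at $a$. Define $w\in\fh$ by
\[
\pair{\cM w}{\zeta_l}=j_l:=\delta^{-1}\big(\Gamma_l(m)-\Gamma_l(a)\big).
\]
Since $d\Gamma_l(m)\in\ker B(m)$, \eqref{meq} gives
\begin{equation}\label{j}
\delta j_l'=\pair g{d\Gamma_l(m)}.
\end{equation}
By Taylor's formula, $d\Gamma_l(m)=\zeta_l+\delta\Gamma_l''\cM\xi+O(\delta^2)$ and $w=x+\delta S(\xi)+O(\delta^2)$. Here $S(\xi)\in\fh$ is defined by $\pair{\cM S(\xi)}{\zeta_l}=\frac12\pair{\cM\xi}{\Gamma_l''\cM\xi}$. Put
\[
\mathcal G=\tfrac12\pair{\cM\xi}\xi-\tfrac12\pair{\cM w}w=\tfrac12\pair{\cM y}y+O(\delta).
\]
From \eqref{xi}, \eqref{j} and \eqref{gform},
\[
\mathcal G'=\delta^{-1}\Big\langle g,\xi-\sum_lw_l\,d\Gamma_l(m)\Big\rangle\equiv\delta^{-1}\pair fy-\Big\langle f,S(x)+\sum_lx_l\Gamma_l''\cM x\Big\rangle .
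\]

\emph{Step 3: the cancellation.} We substitute \eqref{y} in $\delta^{-1}\pair fy$. By \eqref{gform},
\[
\delta\pair f{B^\dagger\cM y'}\equiv-\pair{\delta f'}{B^\dagger\cM y}\equiv0,
\]
and $\pair f{B^\dagger g}=O(\delta)$ because $B^\dagger$ is skew. Hence $\mathcal G'\equiv-\pair f{R(x)}$, where
\[
R(x)=B^\dagger B(\cM x)x+S(x)+\sum_lx_l\Gamma_l''\cM x .
\]
Differentiating $B(m)d\Gamma_l(m)=0$ at $a$ gives $B(\cM x)x=-B\sum_lx_l\Gamma_l''\cM x$. As $B^\dagger B$ is the projection on $\fh^\perp$, the vector $R(x)$ is the sum of $S(x)$ and of the projection of $\sum_lx_l\Gamma_l''\cM x$ on $\fh$. This is the gradient on $\fh$, for the metric $\cM$, of the cubic form
\[
\Theta(x)=\tfrac12\sum_lx_l\pair{\cM x}{\Gamma_l''\cM x}.
\]
By \eqref{j}, $f$ and $\delta\cM w'$ agree on $\fh$ up to $O(\delta)$. Therefore
\[
\pair f{R(x)}=\delta\,\frac d{dt}\Theta(w)+O(\delta)\equiv0 .
\]
We have shown $\mathcal G'\equiv0$. Since $\xi(0)=O(\delta)$, this means $|y(t)|^2\le C\delta+C\int_0^t|y|^2$, and so $|y|^2\le C\delta$.

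Finally, define $w^\eps$ from $(j_1,j_2)$ as above, but with the limiting $\cM$ and $\zeta_l$. The statement follows from \eqref{j} and \eqref{gform}.
\end{proof}

\subsection{Passing to the limit}

\begin{prop}\label{comp}
Let $[0,t_\eps]$ be controlled, with $t_\eps\to\bar t$. Along a subsequence, the conclusions of Theorem \ref{light} hold on $[0,\bar t)$. Moreover $X^\eps\to X$ in $\BB$, uniformly up to time $t_\eps$, where $X$ solves $X'=\cK(X)+b\circ X$ with $b=b[\mu\int\kappa_{q\cC}\,d\nu_t]$.
\end{prop}

\begin{proof}
The $X^\eps$ are bounded and uniformly Lipschitz in time in $\BB$. We extend them by constants after $t_\eps$. By the Arzel\`a--Ascoli theorem we may assume that $X^\eps\to X$ in $C^1_{loc}$ and $\omega^\eps\to\omega$ uniformly. We may also assume that the images of $dt$ under $t\mapsto(t,q^\eps,\delta p^\eps)$ converge vaguely. The time marginal of the limit is at most $dt$, so the limit has the form $\nu_t\,dt$.

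The function $q\mapsto b[\kappa_{q\cC}]$ vanishes at infinity. By \eqref{bb}, the time primitives of $b^\eps-b$, where $b^\eps=b[\sigma^\eps]$, therefore tend to $0$ in $C^3$. This gives \eqref{avg} and the equation for $X$. Since $X$ is Lipschitz in time, approximating it by step functions shows that $\int_0^t(b^\eps-b)\circ X\to0$ in $\BB$. Now
\[
X^\eps-X=\int_0^t\big(\cK(X^\eps)-\cK(X)+b^\eps\circ X^\eps-b^\eps\circ X\big)+\int_0^t(b^\eps-b)\circ X .
\]
Gronwall's lemma near the compact trajectory of $X$ gives the convergence in $\BB$.

The statement on the support of $\nu_t$ follows from \eqref{en}, \eqref{rail} and Proposition \ref{gyr}. For the invariance, replace $\psi$ by $\eta_{d/4}*\psi$ in the fast system. This changes nothing near the positions visited, and makes the generator $\mathcal L_t$ smooth and complete. For $\Phi\in C_c^1((0,\bar t)\times SE(3)\times\fh)$, Proposition \ref{gyr} gives
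\[
0=\delta\int\frac d{dt}\Phi(t,q^\eps,w^\eps)\,dt\ \longrightarrow\ \iint\mathcal L_t\Phi\,d\nu_t\,dt .
\]
So for a.e.\ $t$ the measure $\nu_t$ is a stationary solution of the continuity equation of $\mathcal L_t$, hence is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
It remains to find a controlled interval of uniform length. Let $\Sigma_\beta$ be the component in the statement. The union of its loops is closed, so we can choose $d$ such that this union is at distance at least $4d$ from $\supp\omega_0$, and $\supp\omega_0\subset B_{1/(2d)}$. Take $M=\|\Id\|+1$.

On a controlled interval, $X=\Id+O(t)$ and $\Pi=a+O(t+\delta)$. For $m$ near $a$ choose $k(m)\in SE(3)$, smooth in $m$, with $k(a)=\Id$ and $k(m)D(a)=D(m)$. Then
\[
s(t)=k(\Pi)^{-1}\,q\;k(q^{-1}\cdot\Pi)
\]
is a continuous path in $\Sigma[\omega_0]$ starting from $\Id$. We have $\|\psi(t)-\psi(0)\|_\infty\le Ct$, and $(1+|x|)|\nabla\psi(0)|$ is bounded. So \eqref{rail} and \eqref{en} give
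\[
V(s,\omega_0)=V(q,\omega)+O(t+\delta)\le V(\Id,\omega_0)+C(t+\delta).
\]
For $t+\delta$ small, $s(t)$ thus stays in $\Sigma_\beta$, and
\[
\dist(q\cC,\supp\omega)\ge\dist(s\cC,k(\Pi)^{-1}\supp\omega)-C\delta\ge4d-C(t+\delta).
\]
No condition in the definition of a controlled interval is saturated before a time $T>0$ independent of $\eps$. We conclude by Proposition \ref{comp}.
\end{proof}

\section{Identification of the limit: Proofs of Theorems \ref{eject} and \ref{trap}}\label{sec-ident}

\subsection{Proof of Theorem \ref{eject}}
We treat $c>0$; the other case is symmetric. Let $X^E$ be the Euler flow, which solves $X'=\cK(X)$. Choose $d$ such that $\supp\omega^E\subset B_{1/(2d)}$ on $[0,T]$, and such that the loops of the fast orbit are at distance at least $2d$ from $\supp\omega_0$. Choose $M>T+1+\sup\|X^E\|$. Fix a small $\beta>0$, and then a large $T_1$.

On $[0,\delta T_1]$ we have $X^\eps=\Id+O(\delta T_1)$. By Proposition \ref{gyr} and Gronwall's lemma, this interval is controlled, and $(q^\eps,w^\eps)(\delta\,\cdot)$ converges on $[0,T_1]$ to the fast orbit. Let $w^\eps_1$ be the translation component of $w^\eps$. For $T_1$ large and $\eps$ small, we have $|w_1^\eps-c|\le\beta/2$ and $h_3^\eps\ge cT_1/2$ at time $\delta T_1$.

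Let $t_\eps\le T$ be maximal such that, on $[\delta T_1,t_\eps]$,
\begin{equation}\label{boot}
\|X^\eps-X^E\|\le\beta,\qquad|w_1^\eps-c|\le\beta,\qquad h_3^\eps\ge cT_1/4 .
\end{equation}
Then $[0,t_\eps]$ is controlled. The impulse $I(\omega^E)$ is constant by \eqref{self}, so $\Pi[\omega^\eps]=a+O(\beta)$. By \eqref{rail}, $Q^\eps e_3=e_3+O(\beta)$. Proposition \ref{gyr} now gives, on $[\delta T_1,t_\eps]$,
\[
\delta(h^\eps)'=ce_3+O(\beta),\qquad\text{hence}\quad h_3^\eps(t)\ge\frac{ct}{2\delta}.
\]
By Proposition \ref{gyr} and \eqref{bb},
\[
\int_{\delta T_1}^{t_\eps}|(w^\eps)'|\,dt\le\frac C{T_1},\qquad\int_0^{t_\eps}\|b[\sigma^\eps]\|_{C^4}\,dt\le CT_1\delta .
\]
As $\cK$ is Lipschitz near the trajectory of $X^E$, the second bound yields $\|X^\eps-X^E\|\le C'T_1\delta$. So none of the inequalities \eqref{boot} is saturated, and $t_\eps=T$.

The estimate on $\omega^\eps$ follows as in Section \ref{sec-mass}. Since $\beta$ is arbitrary, $\delta h^\eps\to cte_3$. \qed

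\subsection{Proof of Theorem \ref{trap}}
Let $W[\omega]\subset\Sigma[\omega]$ be $\{q[\omega]\}$ in case (a), and the set of positions in the well in case (b).

\emph{Step 1: the limit equation.} The quantity $\Pi[\omega]$, and the function $V(\cdot,\omega)$ in any $C^l$ norm near $W[\omega]$, are locally Lipschitz in $X$. So is $E[\omega]$, because
\[
\|K[\omega]\|_{L^2}^2=\iint G(X(x)-X(x'))\,(\nabla X\omega_0)(x)\cdot(\nabla X\omega_0)(x')\,dx\,dx'
\]
and $X$ is bi-Lipschitz. By the implicit function theorem, $q[\omega]$ and $z_\pm$ are locally Lipschitz too.

In case (b), write $E-V=(z-z_-)(z_+-z)\gamma(z)$ with $\gamma>0$, and put $z=\frac12(z_++z_-)+\frac12(z_+-z_-)\cos\vartheta$. Then $\nu[\omega]$ is the normalized image of $\gamma^{-1/2}d\vartheta$. In both cases, therefore,
\begin{equation}\label{ode2}
X'=\cK(X)+b\Big[\mu\int\kappa_{q\cC}\,d\nu[\omega]\Big]\circ X
\end{equation}
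is a locally Lipschitz ODE. This gives the maximal solution $\omega^\circ=X^\circ_*\omega_0$.

Fix $T$ less than its lifespan, a corresponding $d$, and a small $\beta>0$. Let $t_\eps\le T$ be maximal such that
\begin{equation}\label{boot2}
\|X^\eps-X^\circ\|+\dist(q^\eps,W[\omega^\circ])\le\beta\quad\text{on }[0,t_\eps].
\end{equation}
This interval is controlled. Let $(X,\omega,\nu_t)$ be a limit given by Proposition \ref{comp}, on $[0,\bar t]$. The $q^\eps$ are bounded, so the $\nu_t$ are probability measures. They are carried by positions within $C\beta$ of $W[\omega]$. We show that $X$ solves \eqref{ode2}.

\emph{Step 2: case (b).} The pressure exerts no torque about the axis of revolution, and the two transverse moments of inertia are equal. So $\Omega_3$ is constant in time, and $\dot\varphi=0$ on the support of $\nu_t$. Also $\phi[e_3\wedge x]=0$, so $\cM_\fh$ is diagonal.

The law of $(z,\dot z)$ under $\nu_t$ is thus an invariant probability measure of $\cM_{33}\ddot z=-\de_zV$. It is carried by the curve $\frac12\cM_{33}\dot z^2+V=E$ above the well, which is a single periodic orbit. Hence it is the normalized time measure on this orbit, and its projection on $z$ is $\nu[\omega]$.

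\emph{Step 3: case (a).} Write $q=q[\omega(t)]$, and let $e(t)=E[\omega]-V(q,\omega)$. This function is Lipschitz and $e(0)=0$. Use coordinates $s=(z,\varphi)$ centred at $q$. By nondegeneracy and the energy constraint, $e\ge0$ and $|s|^2\le Ce$ on the support of $\nu_t$. Invariance gives $\int\nabla_sV\,d\nu_t=0$, hence $\int s\,d\nu_t=O(e)$. It follows that $\int\Phi\,d\nu_t=\Phi(q)+O(e)$ for every smooth function $\Phi$ of the position.

In particular, $u=v+\mu K[\kappa_{q\cC}]+O(e)$ on $\supp\omega$. By the polarized form of \eqref{self}, we also get
\[
\Pi[\omega]'=q\cdot f(q,\omega)+O(e).
\]
By \eqref{rail}, $\Pi[\omega]$ has the same invariants $\Gamma_l$ as $a$, so $\Pi[\omega]=q\cdot a$. Writing $q'=qp$, with $p$ bounded, we deduce from \eqref{coad} that
\begin{equation}\label{bal}
B(a)p+f(q,\omega)=O(e).
\end{equation}
Since $B(a)$ is skew, $\pair fp=O(e)$. Therefore, for a.e.\ $t$,
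\[
e'=-\int\big(v+\mu K[\kappa_{q\cC}]\big)\cdot(u\wedge\omega)\,dx+\pair fp=O(e),
\]
where we used $u\cdot(u\wedge\omega)=0$. So $e\equiv0$ and $\nu_t$ is the Dirac mass at $(q,0)$. Moreover \eqref{bal} becomes \eqref{limit} with $\cM_g=0$.

\emph{Step 4: conclusion.} In both cases $X$ solves \eqref{ode2}, so $X=X^\circ$ on $[0,\bar t]$, and $\|X^\eps-X^\circ\|(t_\eps)\to0$. By \eqref{en} and \eqref{rail}, every cluster point of $q^\eps(t_\eps)$ lies in $\Sigma[\omega^\circ(\bar t)]$ and satisfies $V\le E$. It is also within $\beta$ of $W[\omega^\circ(\bar t)]$. For small $\beta$ this forces it to belong to that set; in case (a) we use $e(\bar t)=0$.

So the left side of \eqref{boot2} tends to $0$ at time $t_\eps$, and $t_\eps=T$ for small $\eps$. Since $\beta$ is arbitrary, $X^\eps\to X^\circ$ and $\dist(q^\eps,W[\omega^\circ])\to0$ uniformly on $[0,T]$. \qed

\end{document}
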